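\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fo}{\mathfrak o}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\ep}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ab}[1]{\langle#1\rangle}

\title{A Converse to the Kac-Ward Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

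\begin{document}
\maketitle

\begin{abstract}
  This paper studies the zero-field Ising ferromagnet, with all couplings
  equal, on periodic graphs. If the graph excludes a minor, the free
  energy satisfies a linear differential equation. Every other periodic
  graph has a connected periodic spanning subgraph whose free energy
  satisfies no algebraic differential equation in the temperature. The
  proof uses an expansion at a complex temperature and the evaluation of
  a sum over heaps modulo large primes.
\end{abstract}

\section{Introduction}

Onsager's formula~\cite{Onsager} gives the free energy of the square
lattice Ising model as a double integral. Kac and Ward~\cite{KacWard}
interpreted the integrand in terms of closed non-backtracking walks, and
their method, developed by Sherman~\cite{Sherman}, applies to every
planar graph. For a graph of genus $g$ there are similar formulas with
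$4^{g}$ terms, due to Loebl~\cite{Loebl} and Cimasoni~\cite{Cimasoni} and
reproved using heaps of pieces by Helmuth~\cite{Helmuth}. In the cubic
lattice the genus of a box grows like its volume, so these formulas have
no evident infinite volume limit. It is an old question whether anything
can take their place.

There are two kinds of negative result. Barahona~\cite{Barahona} and
Istrail~\cite{Istrail} showed that Ising models on non-planar lattices
are computationally hard. Their instances are not periodic, so this says
nothing about a free energy. Guttmann and Enting~\cite{GuttmannEnting}
proposed instead to rule out differential equations by locating the poles
of anisotropic series, and Rechnitzer~\cite{Rechnitzer} carried this out
for self-avoiding polygons. For the cubic lattice Ising model,
Tu~\cite{Tu} has recently excluded linear differential equations for
generic ratios of the couplings, and Li, Li, Qi and Sun~\cite{LLQS} have
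obtained differential transcendence results. Neither work covers equal
couplings in zero field. The difficulty is that a complicated function of
several variables can have a simple restriction to a given curve. To our
knowledge, no periodic graph was known for which the free energy at equal
couplings and zero field fails to satisfy a linear differential equation.

This paper constructs such graphs, and shows that they occur inside every
periodic graph that contains all finite graphs as minors. All other
periodic graphs are solved by a transfer matrix or by the Kac-Ward
formula. Thus, if a solution is required to survive the periodic deletion
of edges, the classical methods already cover every solvable case. We do
not decide the case of the cubic lattice with no edges deleted.

With only one variable there is no anisotropic series to examine. We use
instead a complex temperature at which parallel paths cancel, so that the
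graph falls apart into one-dimensional chains of infinite correlation
length. The free energy has an asymptotic expansion at this point with
algebraic coefficients. For each large prime $p$, a process that excites
$2p$ chains at once puts a high power of $p$ in their denominators. No
differential equation can produce denominators so large.

\subsection{Statement of Results}

A \emph{lattice of dimension $d\geq1$} is a connected, locally finite
graph $G$ with a free action of $\Z^{d}$ by automorphisms that has
finitely many orbits of vertices. A \emph{dilution} of $G$ is a connected
spanning subgraph that is invariant under a finite index subgroup of
$\Z^{d}$. It is again a lattice of dimension $d$, and $G$ is a dilution
of itself. We say $G$ \emph{excludes a minor} if some finite graph is not
a minor of $G$.

A set of edges is \emph{even} if it meets each vertex an even number of
times. Up to an elementary factor, the Ising partition function of a
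finite graph $F$ with unit couplings, zero field and inverse temperature
$\beta$ is
\begin{equation*}
  Z(F;x)=\sum_{\gamma\subset E(F)\text{ even}}x^{\abs{\gamma}},\qquad
  x=\tanh\beta.
\end{equation*}
Let $G_{m}$ be the subgraph of $G$ induced by the translates, by
$\{1,\dots,m\}^{d}$, of a set of orbit representatives. The \emph{free
energy} is
\begin{equation*}
  f_{G}(x)=\lim_{m\to\infty}\frac{\log Z(G_{m};x)}{\abs{V(G_{m})}},
  \qquad 0\leq x<1.
\end{equation*}
It extends analytically to a neighbourhood of $0$, and we identify it
with its germ there, the high temperature series.

A germ or formal power series $f$ is \emph{D-finite} if it satisfies a
non-trivial linear differential equation with polynomial coefficients. It
is \emph{D-algebraic} if $P(x,f,f',\dots,f^{(r)})=0$ for a non-zero
complex polynomial $P$. D-algebraic functions are closed under arithmetic
operations, differentiation, integration, composition and inversion. In
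particular it does not matter for this notion whether the variable is
$x$, $\beta$ or the temperature. Our main result is

\begin{theorem}
  \label{thm:Main}
  For a lattice $G$ the following are equivalent.
  \begin{enumerate}[(i)]
  \item $G$ excludes a minor.
  \item $f_{H}$ is D-finite for every dilution $H$ of $G$.
  \item $f_{H}$ is D-algebraic for every dilution $H$ of $G$.
  \end{enumerate}
\end{theorem}

The implication from (i) to (ii) is an assembly of known results. The new
part is that (iii) implies (i). For well-connected lattices of dimension
at least two, condition (i) is planarity:

\begin{corollary}
  \label{cor:Nonplanar}
  Suppose $G$ has dimension at least three, or has dimension two and is
  $4$-connected and non-planar. Then $G$ has a dilution whose free energy
  is not D-algebraic.
\end{corollary}

This applies to the cubic lattice, to two coupled layers of the square
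lattice, and to the square lattice with both diagonals. It also rules out
formulas of Kac-Ward type. A \emph{periodic walk weight} assigns a
$k\times k$ matrix $A_{ee'}(x)$ to each pair of consecutive directed
edges, invariantly under a finite index subgroup of $\Z^{d}$. The entries
are algebraic functions that are analytic and vanish at $x=0$. Its
\emph{walk sum} is
\begin{equation}
  \label{eq:Walk-Sum}
  \sum_{m\geq1}\frac1m\sum_{e_{1},\dots,e_{m}}
  \operatorname{tr}\big(A_{e_{1}e_{2}}A_{e_{2}e_{3}}\cdots A_{e_{m}e_{1}}\big),
\end{equation}
where the inner sum is over closed walks modulo the subgroup.

\begin{corollary}
  \label{cor:No-Walks}
  If $G$ does not exclude a minor, it has a dilution whose free energy is
  not a linear combination of walk sums and logarithms of algebraic
  functions.
\end{corollary}

The simplest example is easy to describe. The \emph{comb} is a
bi-infinite path, the \emph{spine}, with a pendant vertex, a
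\emph{tooth}, attached to each of its vertices. A \emph{square} is an
edge in parallel with a path of length three. Take the Cartesian product
of the comb with $\Z$. Replace each copy of a comb edge by $M$ squares in
series, and each edge in the $\Z$ direction by a path of length $L$. In
each such path lying above a tooth, add two squares in series in parallel
with the first edge.

\begin{theorem}
  \label{thm:Example}
  If $M$ and $L$ are large enough and $4\mid L$, the free energy of this
  lattice is not D-algebraic.
\end{theorem}

\section{Proofs}

\subsection{Outline of Proofs}

The results on graph minors that we use are stated in
Appendix~\ref{sec:Minors}. Following the preliminaries in
Section~\ref{sec:Prelim}, the argument has four parts.
\begin{itemize}
\item Section~\ref{sec:Solvable} reduces a lattice that excludes a minor
  to a planar one, and applies the Kac-Ward formula.
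\item Section~\ref{sec:Construction} finds in any other lattice a
  dilution that is equivalent to a system of weakly coupled chains.
\item Section~\ref{sec:Expansion} continues the free energy of the chains
  from $0$ to a root of unity, where it has an asymptotic expansion.
\item Section~\ref{sec:Denominators} computes denominators in this
  expansion, and bounds the denominators of D-algebraic series.
\end{itemize}
The pieces are put together in Section~\ref{sec:Conclusion}.

\subsection{Preliminaries}
\label{sec:Prelim}

We write the action of $\Z^{d}$ additively, with standard basis
$\mathbf e_{1},\dots,\mathbf e_{d}$. Fix an equivariant map
$V(G)\to\Z^{d}$, and call the image of a vertex its \emph{position}.
Boundedly many vertices have any given position, and adjacent vertices
have positions a bounded distance apart. A \emph{line of direction
$\mathbf e_{i}$} is a bi-infinite path in $G$ that is invariant under a
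non-zero multiple of $\mathbf e_{i}$.

\begin{lemma}
  \label{lem:Lines}
  A lattice contains a line of each direction $\mathbf e_{i}$.
\end{lemma}
\begin{proof}
  Take a shortest walk whose ends differ by a non-zero multiple of
  $\mathbf e_{i}$. By minimality, the ends are the only two of its terms
  in the same orbit of $\Z\mathbf e_{i}$. Concatenating translates of the
  walk therefore gives a path.
\end{proof}

\begin{lemma}
  \label{lem:Separators}
  Let $G$ have dimension $d\geq2$. For each $k$ there is a number $s(k)$
  such that, if $S\subset V(G)$ and $\abs{S}\leq k$, then $G-S$ has
  exactly one infinite component and at most $s(k)$ other vertices.
\end{lemma}
\begin{proof}
  The infinite component is unique because $G$ is quasi-isometric to
  $\Z^{d}$. By translating a walk from $v$ to $v+\mathbf e_{i}$, we see
  that $v$ lies in an infinite connected subgraph that stays within a
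  uniformly bounded distance of the straight line of direction
  $\mathbf e_{i}$ through its position. If $v$ is in a finite component,
  this subgraph meets $S$ for both $i=1$ and $i=2$. Given the two points
  of $S$, there are boundedly many choices for $v$.
\end{proof}

We will also use edge weights $K_{e}$, for which
$Z=\sum_{\gamma}\prod_{e\in\gamma}K_{e}$. Edges of weights $K$ and $K'$
in series are equivalent to one edge of weight $KK'$. In parallel they
are equivalent to one edge of weight $(K+K')/(1+KK')$, once a factor
$1+KK'$ is taken out of $Z$. For weights in $[0,1)$ the deletion of an
edge changes $\log Z$ by at most $\log2$, so changes near the boundary of
$G_{m}$ do not affect the free energy.

\subsection{Lattices That Exclude a Minor}
\label{sec:Solvable}

\begin{lemma}
  \label{lem:Walk-Sums}
  Every walk sum is D-finite.
\end{lemma}
\begin{proof}
  Passing to a subgroup $\nu\Z^{d}$ multiplies the sum $F$
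  in~\eqref{eq:Walk-Sum} by a constant. For large $\nu$ the Fourier
  transform $\hat A(x,z)$ of $A$ is a finite matrix of Laurent
  polynomials in $z_{1},\dots,z_{d}$ with exponents in $\{-1,0,1\}$. Then
  $xF'(x)$ is the constant term in $z$ of
  $\psi(x,z)=-x\partial_{x}\log\det(1-\hat A(x,z))$. In other words it is
  the diagonal of the algebraic power series
  $\psi(xz_{1}\cdots z_{d},z)$. Algebraic series are D-finite, and so are
  diagonals of D-finite series~\cite{Lipshitz}.
\end{proof}

\begin{lemma}
  \label{lem:Central}
  Let $G$ have dimension $d\geq2$. A tree-decomposition of $G$ of
  adhesion at most $k$ has an infinite part $U$ such that each component
  of $G-U$ is finite and has at most $k$ neighbours. If the decomposition
  is canonical, $U$ is invariant under $\Z^{d}$.
\end{lemma}
\begin{proof}
  Each edge of the tree defines a separation of order at most $k$. By
  Lemma~\ref{lem:Separators} one side is infinite and the other has at
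  most $s(k)+k$ vertices. Direct the edge towards the infinite side. Each
  node then has at most one outgoing edge. There is no infinite directed
  path, since the finite sides along it would exhaust $G$. So there is a
  unique sink; let $U$ be its part. Each component of $G-U$ lies on the
  finite side of an edge at the sink. Hence $U$ is infinite, and its
  invariance follows from the uniqueness of the sink.
\end{proof}

\begin{proposition}
  \label{prop:Solvable}
  If $G$ excludes a minor then $d\leq2$ and $f_{G}$ is D-finite. If in
  addition $d=2$ and $G$ is $4$-connected, then $G$ is planar.
\end{proposition}
\begin{proof}
  If $d=1$, then $f_{G}$ is a multiple of the logarithm of an eigenvalue
  of a finite transfer matrix with entries polynomial in $x$. The
  logarithm of an algebraic function is D-finite.

  Let $d\geq2$. Apply Lemma~\ref{lem:Central} to the decomposition in
  Theorem~\ref{thm:Structure}(a). The torso $G'$ of $U$ is a lattice of
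  dimension $d$. Lemma~\ref{lem:Central} shows that such a lattice cannot
  have bounded treewidth, so $G'$ is planar. If $G$ is $4$-connected then
  $G-U$ is empty and $G=G'$. Applying Lemma~\ref{lem:Central} to $G'$ and
  Theorem~\ref{thm:Structure}(b) gives a torso $G''$ that is a
  $3$-connected planar lattice of dimension $d$. By
  Theorem~\ref{thm:Babai}, $\Z^{d}$ acts discretely and cocompactly on
  the Euclidean or hyperbolic plane. It follows that the plane is
  Euclidean, that $d=2$, and that a finite index subgroup acts on a
  drawing of $G''$ by translations.

  To pass from $G$ to $G'$ to $G''$, write $Z$ as the average of
  $\prod_{uv}(1+K_{uv}\sigma_{u}\sigma_{v})$ over spins
  $\sigma_{v}=\pm1$, and average over the spins in each removed
  component. This leaves an even function of at most three spins. By the
  inverse function theorem it can be written as
  $R\prod(1+K'_{uv}\sigma_{u}\sigma_{v})$, where $R$ and the $K'_{uv}$
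  are algebraic germs with $R(0)=1$ and $K'_{uv}(0)=0$. Hence, up to a
  constant factor and logarithms of algebraic germs, $f_{G}$ is the free
  energy of $G''$ with periodic algebraic weights that vanish at $0$.

  For a finite plane graph with small weights the Kac-Ward
  formula~\cite{Sherman,Cimasoni,Helmuth} states that
  \begin{equation*}
    \log Z=-\sum_{\gamma}\frac{(-1)^{\mathrm{turn}(\gamma)}}
    {2\abs{\gamma}}\prod_{e\in\gamma}K_{e},
  \end{equation*}
  where $\gamma$ runs over closed, cyclically non-backtracking walks and
  $\mathrm{turn}(\gamma)$ is the turning number. The sign is a product of
  factors $e^{i\vartheta/2}$, one for each step, where $\vartheta$ is the
  angle turned through in that step. So the free energy of $G''$ is a
  multiple of a walk sum, and Lemma~\ref{lem:Walk-Sums} applies.
\end{proof}

\subsection{Construction of the Dilution}
\label{sec:Construction}

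In this section $G$ contains every finite graph as a minor. A lattice of
dimension one has bounded treewidth, so $d\geq2$. We will have no control
over the lengths of the paths we construct. The lengths that must be
equal will be equal because the paths are translates of one another.

\subsubsection{Ears}

An \emph{$(a,b)$-ear} of a path $P$ is a path of length $b$ that meets
$P$ exactly in its two ends, these being at distance $a\geq1$ along $P$.

\begin{lemma}
  \label{lem:Ear}
  A line $P$ of direction $\mathbf e_{1}$ has an $(a,b)$-ear with $b>2a$.
\end{lemma}
\begin{proof}
  Fix $v\in P$ and a walk from $v$ to $v+\mathbf e_{2}$. Let $C_{1}$ be
  the union of its translates by non-negative multiples of
  $\mathbf e_{2}$. Choose a period $m\mathbf e_{1}$ of $P$ such that
  $C_{2}=C_{1}+m\mathbf e_{1}$ is disjoint from $C_{1}$. Let $P_{h}$ be
  the translate by $h\mathbf e_{2}$ of the segment of $P$ from $v$ to
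  $v+m\mathbf e_{1}$. For large $h$, a shortest path from $P\cap C_{1}$
  to $P\cap C_{2}$ in $C_{1}\cup P_{h}\cup C_{2}$ is an ear. It meets
  $P_{h}$, so its length tends to infinity with $h$, while its ends stay
  in the finite sets $P\cap C_{i}$.
\end{proof}

An ear and the segment it spans are together equivalent to an edge of
weight
\begin{equation*}
  g(x)=\frac{x^{a}+x^{b}}{1+x^{a+b}}.
\end{equation*}
From now on $b>2a$, and we put
\begin{equation*}
  \zeta=e^{i\pi/(b-a)},\qquad \delta=1-\abs{x},\qquad
  \Omega=\bigcup_{0\leq r<1}\{x:\abs{x-r\zeta}<\eta(1-r)\}.
\end{equation*}
The constant $\eta\in(0,1)$ is fixed by the next lemma. The domain
$\Omega$ contains $0$ and has a corner at $\zeta$.

\begin{lemma}
  \label{lem:g}
  The function $g$ has a simple zero at $\zeta$. For small enough $\eta$
  there are $\rho<1$ and $C$ such that $\abs{g}\leq\min(\rho,C\delta)$ on
  $\Omega$.
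\end{lemma}
\begin{proof}
  We have $\zeta^{b}=-\zeta^{a}$, and
  $1+\zeta^{a+b}=1-\zeta^{2a}\neq0$ because $0<a<b-a$. This gives the
  simple zero. For $0\leq r<1$,
  \begin{equation*}
    \abs{g(r\zeta)}\leq\frac{r^{a}-r^{b}}{1-r^{a+b}}<1,
  \end{equation*}
  since $(1-r^{a})(1+r^{b})>0$. So $\abs{g}\leq\rho<1$ on a neighbourhood
  of the segment $[0,\zeta]$. Finally,
  $\abs{x-\zeta}\leq\frac{1+\eta}{1-\eta}\delta$ on $\Omega$.
\end{proof}

\subsubsection{Periodic Subdivisions}

\begin{lemma}
  \label{lem:Linking}
  Let $R_{1},\dots,R_{k}$ be disjoint rays in $G$, and fix a partition of
  $\{1,\dots,k\}$. There are vertices $z_{i}\in R_{i}$ and disjoint
  finite trees, one for each class, such that the tree of a class
  contains $z_{i}$ for each $i$ in that class, and no tree meets any
  $R_{i}$ beyond $z_{i}$.
\end{lemma}
\begin{proof}
  Take a complete minor with finite branch sets $B_{1},\dots,B_{t}$,
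  where $t=2k+s(k)$. Suppose $\abs{S}<k$ and $B_{j}$ avoids $S$. The
  component of $G-S$ containing $B_{j}$ contains more than $t-k$ branch
  sets, so it is the infinite component. Some $R_{i}$ avoids $S$, and it
  lies in the same component.

  For each pair $(i,j)$ choose paths as follows, starting from
  $S_{0}=\emptyset$. If $\abs{S_{0}}<k$ and some path from $B_{j}$ to
  $R_{i}$ avoids $S_{0}$, choose one, and repeat with $S_{0}\cup\{v\}$
  for each vertex $v$ on it. Finitely many paths are chosen. If
  $\abs{S}<k$ and some path from $B_{j}$ to $R_{i}$ avoids $S$, then a
  chosen path avoids $S$, namely the one belonging to a maximal
  $S_{0}\subset S$ reached by the procedure.

  Choose $z_{i}$ beyond the last point at which $R_{i}$ meets a branch
  set or a chosen path. Let $F$ be the union of the model of the minor,
  the chosen paths, and the initial segments of the $R_{i}$ up to
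  $z_{i}$. In the finite graph $F$, no set of fewer than $k$ vertices
  separates a branch set that it avoids from $\{z_{1},\dots,z_{k}\}$. Now
  apply Theorem~\ref{thm:RS}.
\end{proof}

\begin{proposition}
  \label{prop:Subdivision}
  Let $(a,b)$ be given by Lemma~\ref{lem:Ear}. Let $T$ be a multigraph
  with all degrees two or three on which $\Z^{d}$ acts freely with
  finitely many orbits, and let $m\geq1$. For some $\nu$, $G$ contains a
  subdivision of $T$ on which each $z\in\Z^{d}$ acts as translation by
  $\nu z$. Moreover each subdivided edge can be given $m$ ears of type
  $(a,b)$, equivariantly. These ears are pairwise disjoint, span disjoint
  interior segments, and meet the subdivision only in their ends.
\end{proposition}
\begin{proof}
  Subdivide $T$ equivariantly and give its vertices positions in $\Z^{d}$
  so that each edge is a nearest neighbour step, and each original edge
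  contains a step in direction $\mathbf e_{1}$. Equip the line $P$ of
  Lemma~\ref{lem:Ear} with a periodic family of widely spaced translates
  of its ear. To each orbit of edges of direction $\mathbf e_{i}$ assign
  a line of that direction, using translates of $P$ when $i=1$. Place
  lines of the same direction so far apart that they and their ears are
  disjoint.

  An orbit of edges of direction $\mathbf e_{i}$ has two half-edges at
  vertices of position $0$, pointing in the directions
  $\pm\mathbf e_{i}$. Assign to them the corresponding tails of the line.
  After initial segments are discarded, all these tails are disjoint.
  Partition them according to the vertex of $T$ to which the half-edge
  belongs, and apply Lemma~\ref{lem:Linking}, taking the trees minimal.

  Let $\nu$ be a large common multiple of the periods of the lines and
  ears. Along each line of direction $\mathbf e_{i}$, join the terminal
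  on the positive tail to the translate by $\nu\mathbf e_{i}$ of the
  terminal on the negative tail. Call this segment a wire. Take all
  translates of the trees and wires by $\nu\Z^{d}$. Parallel wires are
  disjoint. For large $\nu$ any other two of these pieces can meet only
  within a bounded distance of a point of $\nu\Z^{d}$. There the wires
  run along disjoint tails beyond their terminals, so they meet the trees
  only in their ends. The union is therefore a subdivision of $T$. The
  ears in the middle third of a wire meet no other piece, and for large
  $\nu$ there are at least $m$ of them.
\end{proof}

\subsubsection{Chain Models}

Let $\cC$ be the following graph on $\Z^{d-1}$. A vertex is a \emph{spine
vertex} if its first coordinate is even, and a \emph{tooth} otherwise.
Each spine vertex $v$ is joined to $v+\mathbf e_{1}$ and
$v+2\mathbf e_{1}$ by \emph{comb edges}. Every vertex $v$ is joined to
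$v+\mathbf e_{i}$, $2\leq i\leq d-1$, by \emph{cross edges}. The graph
$\cC$ is connected, has degrees at most $2d$, and is invariant under
$\Gamma=2\Z\times\Z^{d-2}$. For $d=2$ it is the comb. In the Cartesian
product $\cC\times\Z$ the copies of $\cC$ are called \emph{rows}, their
edges are \emph{horizontal}, and the remaining edges are \emph{vertical}.

\begin{definition}
  \label{def:Chain}
  A \emph{chain model} for $(a,b)$ consists of the following functions in
  $\Q(x)$.
  \begin{enumerate}
  \item $X=x^{L}$, where $L\geq1$ and $\zeta^{L}=1$.
  \item $X'$, where $\abs{X'}\leq\abs{x}$ on $\Omega$ and $X'/X-1$ has a
    zero of order exactly two at $\zeta$.
  \item For each finite $\alpha\subset E(\cC)$, a monomial
    $\omega_{\alpha}$ in $x$ and $g$ with non-negative exponents. The
    family is $\Gamma$-invariant and multiplicative over vertex-disjoint
    unions. For a single edge $e$, $\omega_{e}(\zeta)=0$ if and only if
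    $e$ is a cross edge.
  \end{enumerate}
  A finite even subgraph of $\cC\times\Z$ receives a factor $X$ for each
  vertical edge above a spine vertex, $X'$ for each vertical edge above a
  tooth, and $y^{\abs{\alpha}}\omega_{\alpha}$ for each row in which it
  has edge set $\alpha$. The free energy per period of $\Gamma\times\Z$
  is denoted $\Phi(x,y)$, and $\varphi_{M}(x)=\Phi(x,g(x)^{M})$.
\end{definition}

The second condition is obtained from the following lemma.

\begin{lemma}
  \label{lem:Bypass}
  Let $l\geq1$ and $l'\geq0$. Put $w=x^{l'}g^{k}$, where $k=1$ if
  $\zeta^{2l}=1$ and $k=2$ otherwise. For all large $L$, the function
  $X'=x^{L-l}(x^{l}+w)/(1+x^{l}w)$ satisfies condition 2 with $X=x^{L}$.
\end{lemma}
\begin{proof}
  The order of vanishing is read from
  $X'/X-1=w(x^{-l}-x^{l})/(1+x^{l}w)$. By Lemma~\ref{lem:g} there is a
  $C'$ with
  $(1+\abs{g})/(1-\abs{g})\leq e^{C'\delta}\leq\abs{x}^{-C'}$ on
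  $\Omega$. Hence $\abs{X'}\leq\abs{x}^{L-l-C'}$.
\end{proof}

\begin{proposition}
  \label{prop:Dilution}
  Let $(a,b)$ be given by Lemma~\ref{lem:Ear}. For every $M\geq1$ there
  are a dilution $H$ of $G$ and a chain model for $(a,b)$ such that
  $f_{H}=c\,(\varphi_{M}+\log R)$, with $c>0$ and $R$ a rational function
  equal to $1$ at $0$.
\end{proposition}
\begin{proof}
  Define $T$ as follows. For each $(v,j)\in\Z^{d-1}\times\Z$ take
  vertices $u,u',u''$ and edges $uu'$ and $u'u''$, and join $u''$ to the
  vertex $u$ of $(v,j+1)$. These edges form a \emph{chain} above each
  $v$. Add a second edge $u'u''$, the \emph{bypass}, and attach to $u$ a
  path with $2d$ further vertices, the \emph{hub}. For each of the $d$
  vectors
  $z\in\{\mathbf e_{1},2\mathbf e_{1},\mathbf e_{2},\dots,\mathbf e_{d-1}\}$,
  join the hubs of $(v,j)$ and $(v+z,j)$ by an edge called a \emph{link}.
  Do this equivariantly, with one link at each of the $2d$ vertices.

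  Apply Proposition~\ref{prop:Subdivision} to $T$ with $m=M+1$. All
  chains have the same length $L_{0}$ per period. Let $q$ be a large
  multiple of the order of $\zeta$, and put $L=qL_{0}$. Keep the chains,
  and for $j\in q\Z$ keep
  \begin{itemize}
  \item the hubs;
  \item the links that correspond to comb edges of $\cC$, each with $M$
    ears;
  \item the links that correspond to cross edges, each with $M+1$ ears;
  \item the bypasses above teeth, each with $k$ ears, where $k$ is given
    by Lemma~\ref{lem:Bypass} and $l$ is the length of the bypassed
    segment.
  \end{itemize}
  The resulting subgraph is connected and periodic. Join each remaining
  vertex of $G$, equivariantly, to a neighbour closer to this subgraph.
  This adds only pendant trees, which no finite even subgraph uses, and
  gives a dilution $H$.

  Now make series and parallel reductions in the chains, bypasses and
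  links. The factors taken out make up $R$. A period of a chain acquires
  weight $X$ above a spine vertex and weight $X'$, as in
  Lemma~\ref{lem:Bypass}, above a tooth. A link acquires weight $g^{M}$
  or $g^{M+1}$ times a power of $x$. Since a hub is a tree, the hub edges
  in an even subgraph are determined by the links it uses at that hub,
  and they contribute a power of $x$. The edge joining the hub to its
  chain is used exactly when an odd number of those links are. This is a
  chain model with $y=g^{M}$.
\end{proof}

\subsection{Expansion at a Root of Unity}
\label{sec:Expansion}

Fix $b>2a$. By Lemma~\ref{lem:g} we can choose $M\geq4$, depending only
on $(a,b)$, such that
\begin{equation}
  \label{eq:M}
  \abs{g}^{M}\leq\frac{\delta^{4}}{2000d}\quad\text{on }\Omega.
\end{equation}
Every larger $M$ also works. Fix such an $M$ and any chain model for
$(a,b)$. Put $\K=\Q(\zeta)$ and $x=\zeta(1+\ep)$.

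\subsubsection{Convergence}

\begin{lemma}
  \label{lem:Cluster}
  For $x\in\Omega$ and $\abs{y}<\delta^{3}/(1000d)$ the cluster expansion
  of $\Phi(x,y)$ converges absolutely. Its sum is analytic and bounded by
  $1$.
\end{lemma}
\begin{proof}
  The partition function is that of a gas of vertex-disjoint connected
  even subgraphs $\gamma$ with weights $w(\gamma)$. By the theorem of
  Koteck\'y and Preiss~\cite{KP}, if
  \begin{equation}
    \label{eq:KP}
    \sum_{\gamma\ni o}\abs{w(\gamma)}e^{\delta\abs{V(\gamma)}/2}\leq\delta/2
  \end{equation}
  for every vertex $o$, then the clusters containing a given vertex have
  total absolute weight at most $\delta/2$. There are two vertices per
  period, so it suffices to check~\eqref{eq:KP}.

  Since $\abs{V(\gamma)}\leq\abs{E(\gamma)}$, we may charge at most
  $\abs{x}e^{\delta/2}\leq e^{-\delta/2}$ to each vertical edge and
  $2\abs{y}$ to each horizontal edge. An Euler tour of $\gamma$ from $o$
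  consists of $h\geq1$ horizontal steps and $h+1$ straight vertical runs,
  possibly empty. The sum over one run is at most $6/\delta$. So the
  left-hand side of~\eqref{eq:KP} is at most
  \begin{equation*}
    \sum_{h\geq1}(6/\delta)^{h+1}(4d\abs{y})^{h}\leq\delta/2.\qedhere
  \end{equation*}
\end{proof}

Write $\Phi=\sum_{N\geq1}\Phi_{N}(x)y^{N}$. Cauchy's estimate
and~\eqref{eq:M} show that $\varphi_{M}$ continues analytically to
$\Omega$, where
\begin{equation}
  \label{eq:Terms}
  \varphi_{M}=\sum_{N\geq1}\Phi_{N}g^{MN},\qquad
  \abs{\Phi_{N}g^{MN}}\leq(\delta/2)^{N},\qquad\delta\leq\abs{\ep}.
\end{equation}

\subsubsection{The Transfer Matrix}

Let $B$ be a finite subgraph of $\cC$, and give each of its edges its own
variable $y_{e}$. Consider the vector space with basis $\mathbf 1_{A}$,
indexed by the subsets $A\subset V(B)$ of even size, and the bilinear
form $\ab{\cdot,\cdot}$ for which this basis is orthonormal. Let $X_{A}$
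be the product of a factor $X$ for each spine vertex of $A$ and $X'$ for
each tooth. For a set or multiset $\mu$ of edges, let $\partial\mu$ be
its set of vertices of odd degree. Define symmetric matrices by
\begin{equation*}
  \sD\mathbf 1_{A}=X_{A}\mathbf 1_{A},\qquad
  \sW\mathbf 1_{A}=\sum_{\alpha\subset E(B)}\omega_{\alpha}\,y^{\alpha}\,
  \mathbf 1_{A\triangle\partial\alpha}.
\end{equation*}
The partition function of $B\times\{1,\dots,m\}$ is
$\ab{\mathbf 1_{\emptyset},(\sD\sW)^{m}\mathbf 1_{\emptyset}}$. For
$x\in\Omega$ and small $y_{e}$ the free energy per row is therefore
$\log\lambda$, where $\lambda$ is the simple eigenvalue of $\sD\sW$ near
$1$. The coefficient of $y^{\mu}$ in $\log\lambda$ is the sum, modulo
vertical translations, of the clusters whose horizontal edges project to
the multiset $\mu$. It does not depend on $B$ as long as $B$ contains
$\mu$, and it vanishes unless $\mu$ is connected. Hence
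\begin{equation}
  \label{eq:Linked}
  \Phi_{N}=\sum_{\mu}\,[y^{\mu}]\log\lambda,
\end{equation}
a finite sum over the connected multisets of $N$ edges modulo $\Gamma$.

Substitute $y_{e}=\ep t_{e}$ and write
\begin{equation*}
  \sW=1+\ep\sV,\qquad\lambda=1+\ep\Lambda,\qquad
  \Delta_{A}=(1-X_{A})/\ep.
\end{equation*}
Let $\Psi$ be the eigenvector with $\Psi_{\emptyset}=1$. The eigenvalue
equation becomes
\begin{equation}
  \label{eq:Recursion}
  \Lambda=(\sV\Psi)_{\emptyset},\qquad
  \Delta_{A}\Psi_{A}=X_{A}(\sV\Psi)_{A}-\Lambda\Psi_{A}.
\end{equation}
Starting from $\Psi=\mathbf 1_{\emptyset}$ at $t=0$, this determines
$\Lambda$ and $\Psi$ degree by degree as power series in the $t_{e}$. In
particular each $\Phi_{N}$ lies in $\K(\ep)$. By~\eqref{eq:Terms} the
function $\Phi_{N}g^{MN}$ vanishes to order at least $N$ at $\ep=0$, so
we may sum the Taylor series of these functions:
\begin{equation*}
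  \hat\varphi=\sum_{N\geq1}\Phi_{N}g^{MN}=\sum_{j\geq0}c_{j}\ep^{j}\in\K[[\ep]].
\end{equation*}

\begin{lemma}
  \label{lem:Formal}
  If $\varphi_{M}$ is D-algebraic, so is $\hat\varphi$.
\end{lemma}
\begin{proof}
  The differential equation holds throughout $\Omega$ by analytic
  continuation. By~\eqref{eq:Terms}, $\hat\varphi$ is an asymptotic
  expansion of $\varphi_{M}$ as $x\to\zeta$ in $\Omega$. Cauchy's
  estimate on the discs that make up $\Omega$ shows that it may be
  differentiated term by term as $x\to\zeta$ radially. Substitute these
  expansions into the equation.
\end{proof}

\subsection{Denominators}
\label{sec:Denominators}

Throughout this section $p$ is a large prime and $n=2p$. Let $\fo$ be the
local ring of $\K$ at a prime above $p$, and $\val$ its valuation. Since
$p$ is unramified, $\val(p)=1$. The aim is to prove the following
proposition, and then to show that no D-algebraic series behaves this
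way.

\begin{proposition}
  \label{prop:Denominators}
  Put $j_{0}=(M-1)(4p-2)$. For all large $p$, $\val(c_{j})=j_{0}-j$
  whenever $j_{0}+1<j<p^{2}$.
\end{proposition}

The idea is as follows. The constant term of $\Delta_{A}$ is $-L\abs{A}$,
so division by $p$ enters~\eqref{eq:Recursion} when $p$ divides
$\abs{A}$. The cheapest connected way to create such a set uses a tree on
$n$ vertices with all degrees odd, and the comb has only one such tree up
to translation. The second order difference between $X$ and $X'$ then
turns the single factor $1/\Delta_{A}$ into a geometric series in
$\ep/p$. It must be shown that the numerator is not divisible by $p$, and
that no other term cancels this one.

\subsubsection{A Sum over Heaps}

For a tree $\tau$ with $n$ vertices, all of odd degree, define
\begin{equation*}
  \Sigma(\tau)=\sum_{(e_{1},\dots,e_{n-1})}\ \prod_{j=1}^{n-2}
  \frac{1}{\abs{\partial\{e_{1},\dots,e_{j}\}}},
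\end{equation*}
where the sum is over all orderings of the edges. On a tree $\partial$ is
injective. Each denominator is therefore an even number between $2$ and
$n-2$, and is prime to $p$.

\begin{lemma}
  \label{lem:Heaps}
  If all degrees in $\tau$ are one or three, then
  $\Sigma(\tau)\not\equiv0\pmod p$.
\end{lemma}
\begin{proof}
  Group the orderings according to the relative order of the three edges
  at each trivalent vertex. The groups are heaps of
  pieces~\cite{Viennot}, two edges being concurrent when they share a
  vertex. There are $p-1$ trivalent vertices, each giving two relations
  $e<e'<e''$. These $n-2$ relations connect the $n-1$ edges, so they form
  a tree. Thus every choice of local orders defines a poset whose Hasse
  diagram is a tree, and the group consists of its linear extensions.

  For such a poset, and weights $w_{e}$ with sum zero,
  \begin{equation}
    \label{eq:Cone}
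    \sum_{(e_{1},\dots,e_{n-1})}\ \prod_{j=1}^{n-2}
    \frac{1}{w_{e_{1}}+\dots+w_{e_{j}}}
    =\prod_{e\lessdot e'}\frac{1}{w(e,e')}.
  \end{equation}
  Here the sum is over linear extensions, and $w(e,e')$ is the total
  weight of the component containing $e$ when the cover relation
  $e\lessdot e'$ is removed from the Hasse diagram. This identity is
  known; see~\cite{BFLR}, whose argument we recall. The $w(e,e')$ are
  coordinates on the space of weights, and we may suppose they are
  positive. Integrate $\exp(\sum w_{e}s_{e})$ over the cone of order
  preserving real vectors $(s_{e})$, modulo constants. The coordinates
  $s_{e'}-s_{e}$ give the right-hand side, and subdividing by linear
  extensions gives the left.

  Let $w_{e}$ be the change in the size of the boundary when $e$ is
  added. An endpoint of $e$ contributes $-1$ if $e$ is the middle edge at
  a trivalent vertex, and $+1$ otherwise. So $w_{e}$ depends only on the
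  heap, and $\sum w_{e}=n$. Subtracting $n$ from one weight allows us to
  use~\eqref{eq:Cone} modulo $p$.

  Let the three branches at a trivalent vertex have $k_{1},k_{2},k_{3}$
  vertices. These numbers are odd and sum to $n-1$. If the edge to branch
  $i$ comes first and the edge to branch $i'$ comes last, the two cover
  relations have weights $k_{i}+1$ and $-(k_{i'}+1)$ modulo $p$. Both are
  non-zero. The six local orders together contribute
  \begin{equation*}
    -\sum_{i\neq i'}\frac{1}{(k_{i}+1)(k_{i'}+1)}
    =\frac{-2(n+2)}{\prod_{i}(k_{i}+1)}
    \equiv\frac{-4}{\prod_{i}(k_{i}+1)}.
  \end{equation*}
  Modulo $p$, $\Sigma(\tau)$ is the product of these non-zero factors
  over the trivalent vertices.
\end{proof}

\subsubsection{Isolating the Leading Term}

Put
\begin{equation*}
  \cO=\fo[[\ep]],\qquad u=\ep/p,\qquad\cR=\fo[[u]]\supset\cO.
\end{equation*}
Elements of $\cO$, and vectors or series in $t$ with all coefficients in
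$\cO$, are called \emph{regular}. Modulo $p\cR$, an element of $\cO$ is
congruent to its constant term. Write
$X'=X(1+\kappa\ep^{2}+\cdots)$. Take $p$ so large that $2L$ and $\kappa$
are units of $\fo$, and $X'$ and $g/\ep$ are units of $\cO$. Then $\sV$,
$\sD^{\pm1}$ and all $\Delta_{A}$ are regular. As $\Delta_{A}$ has
constant term $-L\abs{A}$, for $\abs{A}$ even and $0<\abs{A}<2p^{2}$ we
have
\begin{equation}
  \label{eq:Delta}
  \Delta_{A}\in\cO^{\times}\ \text{ if }n\nmid\abs{A},\qquad
  \Delta_{A}\in p\,\cR^{\times}\ \text{ if }n\mid\abs{A}.
\end{equation}

An \emph{odd tree} is a subtree of $\cC$ with $n$ vertices, all of odd
degree. By induction in~\eqref{eq:Recursion}, the monomial $t^{\mu}$
occurs in $\Psi_{A}$ only for $A=\partial\mu$, and in $\Lambda$ only if
$\partial\mu=\emptyset$. Let $\psi_{\mu}$ be its coefficient in
$\Psi_{\partial\mu}$.

\begin{lemma}
  \label{lem:Eigenvector}
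  The coefficients $\psi_{\mu}$ have the following properties.
  \begin{enumerate}[(a)]
  \item If $\abs{\mu}\leq n-1$ and $\mu$ is not an odd tree, then
    $\psi_{\mu}$ is regular.
  \item If $\tau$ is an odd tree with vertex set $A$, then
    $\psi_{\tau}=r_{\tau}/\Delta_{A}$ with $r_{\tau}$ regular. The
    constant term of $r_{\tau}$ is zero if $\tau$ contains a cross edge,
    and is a unit otherwise.
  \item If $\abs{\mu}<p^{2}$, then
    $\psi_{\mu}\in p^{-(\abs{\mu}-n+2)_{+}}\cR$ and
    $[t^{\mu}]\Lambda\in p^{-\abs{\mu}}\cR$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  To compute $\psi_{\mu}$ we may take $B$ to be the support of $\mu$. By
  the multiplicativity of $\omega$, $\Psi$ is then the tensor product of
  the eigenvectors of the components of $B$. If each component has fewer
  than $n$ vertices, each factor is regular by~\eqref{eq:Recursion}
  and~\eqref{eq:Delta}. For $\abs{\mu}\leq n-1$ this leaves only the case
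  where $\mu$ is a tree on $n$ vertices. The right-hand side
  of~\eqref{eq:Recursion} then involves only coefficients of $\Psi$ of
  lower degree, and is regular. Moreover $\abs{\partial\mu}<n$ unless
  $\mu$ is an odd tree. This proves (a) and the first claim in (b).

  At $\ep=0$ only single edges contribute to $\sV$, and $X_{A}=1$. No
  monomial of $\Lambda$ divides $t^{\tau}$, as a non-empty forest has
  non-empty boundary. Iterating~\eqref{eq:Recursion} gives
  \begin{equation*}
    r_{\tau}(0)=(-L)^{-(n-2)}\,\Sigma(\tau)\prod_{e\in\tau}\omega_{e}(\zeta).
  \end{equation*}
  A tree without cross edges has degrees at most three, so (b) follows
  from Lemma~\ref{lem:Heaps}.

  For (c), use induction on $j=\abs{\mu}$, the case $j\leq n-2$ being
  covered by (a). The function $j\mapsto(j-n+2)_{+}$ is superadditive, so
  the terms of degree $j$ on the right-hand sides
  in~\eqref{eq:Recursion} lie in $p^{-(j-n+1)_{+}}\cR$. Since
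  $\abs{\partial\mu}<2p^{2}$, division by $\Delta_{\partial\mu}$ costs at
  most one more factor of $p$.
\end{proof}

The next lemma rests on the fact that an error in an eigenvector enters
the eigenvalue quadratically, known in perturbation theory as Wigner's
$2n+1$ rule. Put $N_{0}=2n-2=4p-2$.

\begin{lemma}
  \label{lem:Eigenvalue}
  For $N<p^{2}$, the part of $\log\lambda$ of degree $N$ in $t$ is the
  sum of a polynomial with coefficients in $p^{-1}\cO$ and a remainder.
  The remainder vanishes for $N<N_{0}$, has coefficients in
  $\ep\,p^{-(N-N_{0}+2)}\cR$ for $N>N_{0}$, and for $N=N_{0}$ equals
  \begin{equation}
    \label{eq:Leading}
    \ep\sum_{\tau,\tau'}\frac{r_{\tau}r_{\tau'}}{X_{A}\Delta_{A}}\,
    t^{\tau}t^{\tau'},
  \end{equation}
  where $\tau,\tau'$ run over pairs of odd trees in $B$ with the same
  vertex set $A$.
\end{lemma}
\begin{proof}
  Let $\sS_{0}$ be the diagonal matrix with entries $\Delta_{A}/X_{A}$,
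  and put $\sS=\sS_{0}+\Lambda\sD^{-1}-\sV$. This matrix is symmetric,
  and~\eqref{eq:Recursion} says $\sS\Psi=0$. Write $\Psi=\Theta+\Xi$,
  where $\Theta$ consists of the terms of degree at most $n-2$. Then
  $\ab{\Theta,\sS\Theta}=\ab{\Xi,\sS\Xi}$, so
  $\Lambda=\Lambda_{1}+\Lambda_{2}$ with
  \begin{equation*}
    \Lambda_{1}=\frac{\ab{\Theta,(\sV-\sS_{0})\Theta}}{\ab{\Theta,\sD^{-1}\Theta}},
    \qquad
    \Lambda_{2}=\frac{\ab{\Xi,\sS\Xi}}{\ab{\Theta,\sD^{-1}\Theta}}.
  \end{equation*}
  The vector $\Theta$ is regular and the denominator equals $1$ at $t=0$,
  so $\Lambda_{1}$ is regular. The series $\Lambda_{2}$ begins in degree
  $N_{0}$. By Lemma~\ref{lem:Eigenvector}(c), two terms of $\Xi$ of
  degrees $i,i'\geq n-1$ and a term of $\sS$ of degree $k$ have a product
  in $p^{-(i+i'+k-2n+4)}\cR$. So the part of $\Lambda_{2}$ of degree $N$
  has coefficients in $p^{-(N-N_{0}+2)}\cR$. In degree $N_{0}$ only
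  $\sS_{0}$ and the lowest terms of $\Xi$ contribute. By parts (a) and
  (b) of the same lemma, they give the sum in~\eqref{eq:Leading} plus a
  regular polynomial.

  Finally,
  \begin{equation*}
    \log\lambda=\log(1+\ep\Lambda_{1})+
    \log\Big(1+\frac{\ep\Lambda_{2}}{1+\ep\Lambda_{1}}\Big).
  \end{equation*}
  In degrees below $p^{2}$ the first logarithm has coefficients in
  $p^{-1}\cO$. The second agrees with $\ep\Lambda_{2}$ up to degree
  $N_{0}$. In higher degrees it obeys the same bound as $\ep\Lambda_{2}$,
  because $\ep^{k-1}/k\in\cR$ for $k\geq1$ and $N\mapsto N-N_{0}+2$ is
  superadditive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Denominators}]
  By~\eqref{eq:Linked}, $\Phi_{N}g^{MN}$ is obtained by summing
  coefficients of degree $N$ in Lemma~\ref{lem:Eigenvalue} and setting
  every $t_{e}$ equal to $g^{M}/\ep\in\ep^{M-1}\cO^{\times}$. Only the
  terms with $N<p^{2}$ affect $c_{j}$ for $j<p^{2}$. Note that
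  $j_{0}=(M-1)N_{0}$.

  For $N>N_{0}$ the remainder is divisible in $\cR$ by $p$ to the power
  \begin{equation*}
    1+(M-1)N-(N-N_{0}+2)=j_{0}+(M-2)(N-N_{0})-1\geq j_{0}+1.
  \end{equation*}
  Each term of~\eqref{eq:Leading} lies in $p^{j_{0}}\cR$, and it lies in
  $p^{j_{0}+1}\cR$ if either tree contains a cross edge. An odd tree
  without cross edges consists of $p-1$ consecutive spine vertices of one
  comb together with their neighbours in that comb. It is determined by
  its vertex set $A$, is unique modulo $\Gamma$, and has $p-1$ teeth. For
  this tree
  \begin{equation*}
    X_{A}=(1+\ep)^{2pL}(1+\kappa\ep^{2}+\cdots)^{p-1},\qquad
    \Delta_{A}/p\equiv-(2L-\kappa u)\pmod{p\cR}.
  \end{equation*}
  By Lemma~\ref{lem:Eigenvector}(b) there is therefore a unit $\xi\in\fo$
  such that
  \begin{equation*}
    \sum_{N<p^{2}}\Phi_{N}g^{MN}\in
    \xi\,p^{j_{0}}\,\frac{u^{j_{0}+1}}{2L-\kappa u}+p^{j_{0}+1}\cR+p^{-1}\cO.
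  \end{equation*}
  For $j_{0}+1<j<p^{2}$ the coefficient of $u^{j}$ on the left is
  $p^{j}c_{j}$. On the right, the first term contributes an element of
  valuation exactly $j_{0}$, and the other two contribute elements of
  valuation at least $j_{0}+1$.
\end{proof}

\subsubsection{Denominators of D-algebraic Series}

The next lemma follows from the classical recurrence of
Hurwitz~\cite{Hurwitz}; see~\cite{SibuyaSperber,KR} for other bounds
obtained in this way. We include a proof, since we need the dependence on
$p$.

\begin{lemma}
  \label{lem:Hurwitz}
  Let $F=\sum F_{j}\ep^{j}\in\K[[\ep]]$ be D-algebraic, and let $C>0$.
  For all large $p$, $\val(F_{j})>-p$ for every $j\leq Cp$.
\end{lemma}
\begin{proof}
  Let $\theta=\ep\,d/d\ep$. There is a non-zero polynomial $P$ with
  $P(\ep,F,\theta F,\dots,\theta^{r}F)=0$. This condition is a linear
  system over $\K$ for the coefficients of $P$, so we may take them in
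  $\K$. Choose $P$ of least total degree in its last $r+1$ arguments, and
  let $P_{0},\dots,P_{r}\in\K[[\ep]]$ be its partial derivatives in these
  arguments, evaluated at $F$. By minimality they are not all zero. Let
  $k$ be their least order of vanishing, and define the non-zero
  polynomial $Q(j)=\sum_{i}j^{i}\,[\ep^{k}]P_{i}$. After rescaling $P$,
  the coefficients of $P$ and $Q$ are algebraic integers.

  Let $F_{<j}$ be the truncation of $F$ below order $j$. For $j>k$,
  Taylor's formula gives
  \begin{equation}
    \label{eq:Hurwitz}
    Q(j)F_{j}=-[\ep^{j+k}]\,P(\ep,F_{<j},\dots,\theta^{r}F_{<j}).
  \end{equation}
  The right-hand side is a combination, with algebraic integer
  coefficients, of products $F_{i_{1}}\cdots F_{i_{m}}$ in which each
  $i_{s}<j$ and $\sum i_{s}\leq j+k$. For each such product
  $\sum(i_{s}-k)_{+}\leq j-k$. This follows from the first constraint if
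  at most one index exceeds $k$, and from the second otherwise.

  Fix $J>k$ larger than every integer root of $Q$, and take $p$ so large
  that $F_{0},\dots,F_{J}\in\fo$. Induction in~\eqref{eq:Hurwitz} yields
  \begin{equation*}
    \val(F_{j})\geq-(j-k)_{+}\sum_{J<i\leq j}\frac{\val(Q(i))}{i-k}.
  \end{equation*}
  Let $j\leq Cp$ and $p\to\infty$. The sum has at most $(C+1)\deg Q$
  non-zero terms, as $Q$ is non-zero modulo $p$. Their numerators are
  bounded, as the norm of $Q(i)$ is at most a fixed power of $p$. Their
  indices tend to infinity, as any fixed $Q(i)$ is a unit for large $p$.
  So the sum tends to zero, and $\val(F_{j})\geq-o(p)$.
\end{proof}

\subsection{Main Theorem and Corollaries}
\label{sec:Conclusion}

\begin{proposition}
  \label{prop:Transcendence}
  Let $b>2a$, and let $M\geq4$ satisfy~\eqref{eq:M}. For every chain
  model for $(a,b)$, the function $\varphi_{M}$ is not D-algebraic.
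\end{proposition}
\begin{proof}
  For large $p$, Proposition~\ref{prop:Denominators} gives
  $\val(c_{j})=-p$ at $j=j_{0}+p\leq4Mp$. By Lemma~\ref{lem:Hurwitz},
  $\hat\varphi$ is not D-algebraic. Now use Lemma~\ref{lem:Formal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  If $G$ excludes a minor then so does each dilution, and (ii) follows
  from Proposition~\ref{prop:Solvable}. Clearly (ii) implies (iii).
  Suppose (i) fails. Choose $(a,b)$ by Lemma~\ref{lem:Ear}, then $M$
  by~\eqref{eq:M}, and then $H$ by Proposition~\ref{prop:Dilution}. As
  $\log R$ is D-algebraic, Proposition~\ref{prop:Transcendence} shows
  that $f_{H}$ is not.
\end{proof}

By Proposition~\ref{prop:Solvable} the lattices in
Corollary~\ref{cor:Nonplanar} do not exclude a minor, so that corollary
follows from Theorem~\ref{thm:Main}. Corollary~\ref{cor:No-Walks} follows
from Theorem~\ref{thm:Main} and Lemma~\ref{lem:Walk-Sums}.

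\begin{proof}[Proof of Theorem~\ref{thm:Example}]
  Take $d=2$ and $(a,b)=(1,3)$, so that $\zeta=i$ and a square has weight
  $g$. Series and parallel reductions give $y=g^{M}$,
  $\omega_{\alpha}=1$, $X=x^{L}$ and $X'=x^{L-1}(x+g^{2})/(1+xg^{2})$.
  This is a chain model by Lemma~\ref{lem:Bypass} with $l=1$ and $l'=0$,
  and Proposition~\ref{prop:Transcendence} applies.
\end{proof}

\appendix
\section{Graph Minors}
\label{sec:Minors}

A \emph{complete minor} is given by disjoint connected vertex sets, its
\emph{branch sets}, any two of which are joined by an edge. A
\emph{tree-decomposition} of $G$ is a family of vertex sets, its
\emph{parts}, indexed by the nodes of a tree. Every vertex and edge must
lie in a part, and the parts containing a given vertex must form a
subtree. The \emph{adhesion} is the largest size of the intersection of
two adjacent parts. A graph has \emph{bounded treewidth} if it has a
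tree-decomposition with parts of bounded size. A decomposition is
\emph{canonical} if the automorphism group of $G$ acts on the tree
compatibly with the parts. The \emph{torso} of a part $U$ is the graph
induced on $U$, with an edge added between any two neighbours of the same
component of $G-U$. A graph is \emph{quasi-transitive} if its
automorphism group has finitely many orbits of vertices.

Part (a) below is due to Esperet, Giocanti and
Legrand-Duchesne~\cite[Theorem~1.2]{EGL}, who build on work of
Thomassen~\cite{Thomassen}. Part (b) is Tutte's decomposition, extended
to locally finite graphs in~\cite{DSS}; see~\cite{EGL} for this
formulation.

\begin{theorem}
  \label{thm:Structure}
  Let $G$ be a connected, locally finite, quasi-transitive graph.
  \begin{enumerate}[(a)]
  \item If $G$ excludes a minor, it has a canonical tree-decomposition of
    adhesion at most three in which each torso is planar or has bounded
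    treewidth.
  \item $G$ has a canonical tree-decomposition of adhesion at most two in
    which each torso is a minor of $G$, and is $3$-connected, a cycle, or
    a complete graph on at most two vertices.
  \end{enumerate}
\end{theorem}

\begin{theorem}[Babai~\cite{Babai}]
  \label{thm:Babai}
  A locally finite, quasi-transitive, $3$-connected planar graph with one
  end can be embedded as a tiling of the Euclidean or hyperbolic plane so
  that all of its automorphisms are induced by isometries.
\end{theorem}

\begin{theorem}[Robertson and Seymour~{\cite[(5.4)]{RS}}]
  \label{thm:RS}
  Let $Y$ be a set of $k$ vertices in a finite graph $F$, and let
  $B_{1},\dots,B_{t}$, with $t\geq2k$, be the branch sets of a complete
  minor. Suppose that whenever $\abs{S}<k$ and $B_{j}\cap S=\emptyset$
  there is a path from $B_{j}$ to $Y$ in $F-S$. Then for every partition
  $Y_{1},\dots,Y_{m}$ of $Y$ there are disjoint connected subgraphs
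  $T_{1},\dots,T_{m}$ with $V(T_{i})\cap Y=Y_{i}$.
\end{theorem}

\end{document}
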